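\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation and Terminology}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\renewcommand{\AA}{\mathcal A}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\textup{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\what}{\widehat}

\begin{document}

\title{Approximate Landstad duality for actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


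\begin{abstract}
We show that categorical Landstad duality, for full or reduced crossed
products by a locally compact group $G$, survives when the canonical copy
of $G$ is preserved only approximately and only near the identity.
The category of actions and cocycle morphisms is equivalent to a category
of coactions whose arrows preserve that copy asymptotically.
Moreover, an arrow between dual coactions which preserves it to within
$c\le\sqrt2$ near the identity comes from a cocycle morphism, up to
conjugation by a unitary within $c$ of $1$.
The constant $\sqrt2$ is optimal for every nondiscrete $G$: beyond it, not
even the underlying $C^*$-algebra can be recovered.
This solves the Pedersen rigidity problem.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Landstad duality} recovers an action $(A,\alpha)$ of a locally compact
group $G$ from three pieces of data: the crossed product, the dual coaction,
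and the canonical homomorphism $i_G$ of $G$ into the multipliers of the
crossed product. It originates in \cite{Lan} for reduced crossed products,
and was extended to full ones in \cite{KQ07}. In
\cite[Theorems~4.1 and 5.1]{KQ}, Kaliszewski and Quigg made it into a
category equivalence. The substance of their theorem is that a homomorphism
$\sigma$ between crossed products, nondegenerate and equivariant for the
dual coactions, has the form $\phi\times G$ provided that
\begin{equation}\label{exact}
\sigma(i_G(s))=i_G(s)\qquad\text{for all }s\in G.
\end{equation}
There are now versions for coactions \cite{KQR}, for exotic completions
\cite{BE}, and, at the level of objects, for quantum groups \cite{Vae,RW}.
All of them require exact knowledge of $i_G$ or its analogue.

In this paper we determine how far \eqref{exact} can be relaxed.
Theorem~\ref{equivalence} extends the equivalence of \cite{KQ} to all
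cocycle morphisms of actions: they correspond to those $\sigma$ for which
the two sides of \eqref{exact} are \emph{tangent} at the identity $e$.
Our main result, Theorem~\ref{main}, assumes only that
\[
\|\sigma(i_G(s))-i_G(s)\|\le c\le\sqrt2\qquad\text{for all $s$ near $e$},
\]
and concludes that $\sigma$ comes from a cocycle morphism, up to conjugation
by a unitary $z$ which is fixed by the dual coaction and satisfies
$\|z-1\|\le c$. No separability, amenability, or unitality is needed.
Theorem~\ref{sharp} shows that there is no nondiscrete group for which
$\sqrt2$ can be increased.

The closest earlier work is that of Kaliszewski, Omland, and Quigg, and our
results bear on it in two ways. First, their \emph{Pedersen rigidity
problem} \cite{KOQ1,KOQ2} asks whether actions with isomorphic dual
coactions must be outer conjugate. They proved this for discrete groups and
for several classes of actions, and the problem is still listed as open in
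\cite{KOQT}, where its dual is settled affirmatively for coactions of
compact groups. We show that the answer is negative for actions of every
nondiscrete group and for coactions of every noncompact group
(Corollary~\ref{rigid}).

Second, \cite[Theorems~3.1 and 5.9]{KOQ}, which extend a theorem of Pedersen
for abelian groups (\cite[Theorem~35]{Ped}, \cite[Theorem~0.10]{RR}), assert
that cocycle morphisms are detected by a weaker condition than tangency,
namely preservation of the copy of $A$. We show in Section~\ref{pedersen}
that this is false for every nondiscrete group. Theorem~\ref{equivalence} is
a valid replacement.

Several of our techniques have older sources. We compare two homomorphisms
of $G$ by Connes' $2\times2$ matrix trick \cite{Con}, and by an averaging
familiar from the perturbation theory of one-parameter groups \cite{BHR}.
Meyer \cite{Mey} and Buss and Meyer \cite{BM} used vector bundles to produce
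distinct continuous spectral decompositions of one action of an abelian
group. Their examples concern Fell bundles rather than actions, but they
suggested ours. The use of a regular simplex in reaching the constant
$\sqrt2$ is borrowed from Dubins and Schwarz \cite{DS}.

\section{Preliminaries}
\label{prelim}

\subsection*{Actions and coactions}

Our general references are \cite{EKQR} and \cite{KQ}.
An \emph{arrow} $\phi:A\to B$ of $C^*$-algebras is a nondegenerate
homomorphism $A\to M(B)$. Arrows and states are extended to multiplier
algebras without change of notation. Integrals of multipliers are taken in
the strict topology, with respect to left Haar measure. For sets $X,Y$ of
multipliers, $[XY]$ is the closed span of the products $xy$. We write
$\KK=\KK(L^2(G))$, and $\lambda,\rho$ for the left and right regular
representations.

Coactions are full, so they map $C$ into $M(C\otimes C^*(G))$. An arrow
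$\sigma:(C,\delta)\to(D,\varepsilon)$ of coactions is an arrow $C\to D$ with
$\varepsilon\circ\sigma=(\sigma\otimes\id)\circ\delta$. The dual coaction
$\what\alpha$ is normal on a reduced crossed product and maximal on a full
one.

\begin{notn}
We treat two settings at once. Either $A\times_\alpha G$ denotes the reduced
crossed product throughout and \emph{admissible} means normal, or it denotes
the full crossed product throughout and \emph{admissible} means maximal.

Let $(C,\delta)$ be an admissible coaction. A multiplier $m$ is \emph{fixed}
if $\delta(m)=m\otimes1$. An \emph{equivariant homomorphism} is a strictly
continuous unitary homomorphism $u:G\to M(C)$ with
$\delta(u_s)=u_s\otimes s$, and we then call $(C,\delta,u)$ a \emph{triple}.
The comma category of \cite{KQ} has the triples as objects, and its arrows
$(C,\delta,u)\to(D,\varepsilon,v)$ are the arrows $\sigma$ of coactions with
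$\sigma\circ u=v$.
\end{notn}

\subsection*{Landstad algebras}

The \emph{Landstad algebra} $C^u$ of a triple $(C,\delta,u)$ consists of the
$m\in M(C)$ such that
\begin{itemize}
\item[(L1)] $m$ is fixed;
\item[(L2)] $mu(f)\in C$ and $u(f)m\in C$ for all $f\in C_c(G)$;
\item[(L3)] $s\mapsto u_smu_s^*$ is norm continuous.
\end{itemize}
We use the object-level duality theorem of \cite{Lan,KQ07,KQ} in the
following form, which is recorded in \cite[Theorems~2.1 and 2.2]{KOQ}.
It is independent of the later results of \cite{KOQ} discussed in
Section~\ref{pedersen}.

\begin{thm}\label{landstad}
For every triple $(C,\delta,u)$, the set $C^u$ is a $C^*$-subalgebra of
$M(C)$ on which $\ad u$ is an action. The inclusion and $u$ integrate to an
isomorphism $C^u\times_{\ad u}G\to C$ carrying the dual coaction to
$\delta$. The Landstad algebra of $(A\times_\alpha G,\what\alpha,i_G)$ is
$i_A(A)$.
\end{thm}

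In particular $[C^uC]=C$. Hence $M(C^u)$ is the idealizer of $C^u$ in
$M(C)$, and its elements are fixed. We often identify $A$ with $i_A(A)$.

\subsection*{The cocycle category}

A \emph{cocycle} for an action $(B,\beta)$ is a strictly continuous unitary
map $w:G\to M(B)$ with $w_{st}=w_s\beta_s(w_t)$. The action
$\ad w\circ\beta$ is then said to be \emph{exterior equivalent} to $\beta$.
The category $\AA_c(G)$ (see \cite{KOQ,Sza}) has actions as objects. Its
arrows $(A,\alpha)\to(B,\beta)$ are the \emph{cocycle morphisms}, that is,
the pairs $(\phi,w)$ of an arrow $\phi:A\to B$ and a $\beta$-cocycle $w$
such that
\[
\phi\circ\alpha_s=\ad w_s\circ\beta_s\circ\phi.
\]
Composition is $(\psi,w')\circ(\phi,w)=(\psi\circ\phi,\psi(w)w')$.
The isomorphisms are the pairs with $\phi$ an isomorphism, and are called
\emph{outer conjugacies}. The arrows $(\phi,1)$ form the category $\AA(G)$
of \cite{KQ}.

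Following $\phi\times G$ by the standard isomorphism
$B\times_{\ad w\circ\beta}G\cong B\times_\beta G$ gives an arrow
$\phi\times_wG:A\times_\alpha G\to B\times_\beta G$, characterized by
\begin{equation}\label{generators}
i_A(a)\mapsto i_B(\phi(a))\quad\text{and}\quad
i_G(s)\mapsto i_B(w_s)i_G(s).
\end{equation}
These formulas show that $\phi\times_wG$ is equivariant for the dual
coactions, that it depends functorially on $(\phi,w)$, and that it
determines $(\phi,w)$.

\section{Pairs of equivariant homomorphisms}
\label{pairs}

In this section we compare two equivariant homomorphisms for a single
coaction. We begin with two lemmas about one triple $(C,\delta,v)$, writing
$B=C^v$ and $\beta_s=\ad v_s$. The redundancy in the first was also noticed
in \cite{RW}.

\begin{lem}\label{multiplier}
Let $m\in M(C)$ satisfy \textup{(L1)} and \textup{(L3)} for $v$.
\begin{enumerate}
\item If $mv(f)\in C$ for all $f\in C_c(G)$, then $m\in B$.
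\item In any case, $m\in M(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $t\in G$ and $g\in C_c(G)$ we have
$\beta_t(m)v(g)=v_tm\,v(g(t\,\cdot))\in C$. By (L3) and a partition of
unity, $v(f)m=\int f(s)\beta_s(m)v_s\,ds$ is a norm limit of finite sums of
such elements. Thus (L2) holds.

(ii) For $b\in B$, part (i) applies to $mb$ and to $m^*b$.
\end{proof}

We will twice use the standard fact that for a proper closed right ideal $J$
of a $C^*$-algebra there is a state $\psi$ with $\psi(jj^*)=0$ for all
$j\in J$.

\begin{lem}\label{states}
\textup{(i)} Let $\psi$ be a state of $B$ and $O$ a neighborhood of $e$.
There is a state $\omega$ of $C$ such that $\omega(m)=0$ whenever
$m\in M(B)$ and $\psi(\beta_t(m))=0$ for all $t\in O$.

\textup{(ii)} If $J$ is a $\beta$-invariant closed right ideal of $B$ with
$[JC]=C$, then $J=B$.
\end{lem}

\begin{proof}
(i) Let $(\pi,H,\xi)$ be the GNS triple of $\psi$. The regular
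representation of $C\cong B\times_\beta G$ on $L^2(G,H)$ induced from $\pi$
sends $m\in M(B)$ to multiplication by $t\mapsto\pi(\beta_{t\inv}(m))$. Take
the vector state of $k\otimes\xi$, where $k\in L^2(G)$ is a unit vector
supported in $O\inv$.

(ii) If $J\ne B$, choose a state $\psi$ annihilating every $jj^*$. Since $J$
is invariant, (i) gives a state of $C$ which does the same. By the
Cauchy--Schwarz inequality it vanishes on $[JC]=C$, which is absurd.
\end{proof}

For the rest of the section, $u$ and $v$ are equivariant homomorphisms for
the admissible coaction $(C,\delta)$. Put
\begin{gather*}
A=C^u,\qquad B=C^v,\qquad\alpha_s=\ad u_s,\qquad\beta_s=\ad v_s,\\
w_s=u_sv_s^*,\qquad\gamma_s(x)=u_sxv_s^*\quad\text{for }x\in M(C).
\end{gather*}
The unitaries $w_s$ are fixed, are strictly continuous in $M(C)$, and
satisfy $w_{st}=w_s\beta_s(w_t)$. The difficulty is that they need not
belong to $M(B)$.

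The coaction $\id\otimes\delta$ on $M_2(C)$ is admissible, being dual to
$(M_2(B),\id\otimes\beta)$, and $u\oplus v$ is equivariant for it.
Conditions (L1)--(L3) can be checked entrywise, so the Landstad algebra is
\[
L=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}.
\]
By Lemma~\ref{multiplier}(i), $X$ consists of the fixed $x\in M(C)$ such
that $s\mapsto\gamma_s(x)$ is norm continuous and $xv(f)\in C$ for all
$f\in C_c(G)$. It is $\gamma$-invariant, and since $L$ is a $C^*$-algebra,
\begin{equation}\label{link}
XX^*\subset A,\qquad X^*X\subset B,\qquad[AX]=X=[XB].
\end{equation}
Interchanging $u$ and $v$ replaces $X$ by $X^*$.

\begin{defn}
We call $u$ and $v$ \emph{tangent} if
\[
\lim_{s\to e}\|(u_s-v_s)m\|=0\qquad\text{for all }m\in C^u\cup C^v.
\]
\end{defn}

This holds, for instance, if $\|u_s-v_s\|\to0$ as $s\to e$, and hence always
if $G$ is discrete.

\begin{prop}\label{tangent}
The following are equivalent:
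\begin{enumerate}
\item $u$ and $v$ are tangent;
\item $A=X=B$;
\item $w$ takes values in $M(B)$ and is a cocycle for $(B,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $b\in B$ we have $\gamma_s(b)-\beta_s(b)=(u_s-v_s)bv_s^*$, so $b\in X$
if and only if $\|(u_s-v_s)b\|\to0$. Symmetrically, $a\in A$ lies in $X^*$
if and only if $\|(u_s-v_s)a\|\to0$. As $A$ and $B$ are self-adjoint, (i)
says that $A\cup B\subset X$, or equivalently that $A\cup B\subset X^*$.
So (ii) implies (i). Conversely, (i) and \eqref{link} give
\[
X=[AX]\subset[X^*X]\subset B\quad\text{and}\quad
X=[XB]\subset[XX^*]\subset A,
\]
and (ii) follows.

Assume (ii), and let $b\in B$. Then
\[
w_sb=\gamma_s(\beta_{s\inv}(b))\quad\text{and}\quad
bw_s=\gamma_s(\alpha_{s\inv}(b))
\]
lie in $X=B$ and are norm continuous in $s$. This is (iii).

Assume (iii), and let $b\in B$. Both $\gamma_s(b)=w_s\beta_s(b)$ and
$\alpha_s(b)=w_s\beta_s(b)w_s^*$ lie in $B$ and are norm continuous in $s$.
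Hence $B\subset X$, and $B\subset M(A)$ by Lemma~\ref{multiplier}(ii).
Now $J=[BA]$ is an $\alpha$-invariant closed right ideal of $A$ with
$[JC]=C$. By Lemma~\ref{states}(ii),
$A=[BA]\subset[X^*A]=X^*$. This gives (i).
\end{proof}

The next result is the analytic core of the paper.

\begin{thm}\label{close}
Let $0\le c\le\sqrt2$, and suppose that $\|u_s-v_s\|\le c$ for all $s$ in a
neighborhood $N$ of $e$. Then there is a fixed unitary $z\in M(C)$ with
$\|z-1\|\le c$ such that $z^*uz$ is tangent to $v$. In particular,
$C^u=zC^vz^*$.

If $c<\sqrt2$, we can arrange that $\|z^*u_sz-v_s\|\to0$ as $s\to e$.
If $G$ is compact and $N=G$, we can arrange that $z^*uz=v$.
\end{thm}

\begin{proof}
A unitary $y$ satisfies $\|y-1\|\le c$ if and only if $\re y\ge\mu$, where
$\mu=1-c^2/2$. So the hypothesis says that
\begin{equation}\label{real}
\re w_s\ge\mu\ge0\qquad\text{for }s\in N.
\end{equation}

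\subsection*{Step 1}
We first average $w$. For $g\in C_c(G)$ put
\[
x_g=\int_Gg(s)w_s\,ds\quad\text{and}\quad g_t(s)=g(t\inv s).
\]
Then $x_g$ is fixed and $\|x_g\|\le\|g\|_1$. Since $\gamma_t(w_s)=w_{ts}$,
we have $\gamma_t(x_g)=x_{g_t}$, which is norm continuous in $t$. So is
$\beta_t(x_g^*x_g)=x_{g_t}^*x_{g_t}$. Lemma~\ref{multiplier}(ii) therefore
gives
\[
\begin{pmatrix}0&x_g\\0&0\end{pmatrix}\in M(L)
\quad\text{and}\quad x_g^*x_g\in M(B).
\]
Fix $f\in C_c(G)$ with $f\ge0$, $f(e)>0$, and $\int f=1$, whose support
$\Omega$ satisfies $\Omega\inv\Omega\subset N$. Note that $\Omega\subset N$.
Put $x=x_f$.

\subsection*{Step 2}
We claim that
\begin{equation}\label{dense}
[x^*xB]=B\quad\text{and}\quad[xx^*A]=A.
\end{equation}
Interchanging $u$ and $v$ replaces $x$ by $x^*$, so it is enough to prove
the first equality.

For $s,r\in\Omega$, the unitary $w_s^*w_r=\beta_s(w_{s\inv r})$ has
nonnegative real part by \eqref{real}. For real $h\in C_c(G)$ we have
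\[
x_h^*x_h=\iint h(s)h(r)\re(w_s^*w_r)\,ds\,dr,
\]
so $0\le h\le f$ implies $x_h^*x_h\le x^*x$. Choose $g\in C_c(G)$ with
$g\ge0$ and $g(e)>0$, and a neighborhood $O$ of $e$, such that $g_t\le f$
for all $t\in O$. Then
\begin{equation}\label{dominate}
0\le\beta_t(x_g^*x_g)\le x^*x\qquad\text{for }t\in O.
\end{equation}

Suppose that the closed right ideal $[x^*xB]$ is proper. Then some state
$\psi$ of $B$ satisfies $\psi((x^*x)^2)=0$, and hence $\psi(x^*x)=0$. By
\eqref{dominate} and Lemma~\ref{states}(i), some state $\omega$ of $C$
satisfies $\omega(x_g^*x_g)=0$, and hence $\omega(x_g)=0$. But
\[
\re\omega(x_g)=\int g(s)\,\omega(\re w_s)\,ds>0,
\]
because the integrand is continuous, nonnegative, and positive at $e$.
This contradiction proves \eqref{dense}.

\subsection*{Step 3}
We take the polar decomposition of $x$. Let
\[
T=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\in M(L).
\]
We have $T^2=xx^*\oplus x^*x$, and $[(A\oplus B)L]=L$ by \eqref{link}.
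So \eqref{dense} gives $[T^2L]=L$, and hence $[|T|L]=L$. The self-adjoint
contractions $S_n=T(|T|+1/n)\inv$ satisfy $S_n|T|\to T$ and $S_nT\to|T|$ in
norm. They therefore converge strictly in $M(L)$ to a self-adjoint $S$ with
$S|T|=T$ and $S^2|T|=|T|$, whence $S^2=1$. Each $S_n$ is off-diagonal, so
\[
S=\begin{pmatrix}0&z\\z^*&0\end{pmatrix}
\]
for a fixed unitary $z\in M(C)$ with $x=z|x|$.

From $SL=L=SLS$ we read off $X=zB$ and $A=zBz^*$. Now $z^*uz$ is an
equivariant homomorphism, and replacing $u$ by it replaces $A$ by $z^*Az=B$
and $X$ by $z^*X=B$. By Proposition~\ref{tangent}, $z^*uz$ is tangent
to~$v$.

\subsection*{Step 4}
We estimate $\|z-1\|$. Represent $C$ faithfully and nondegenerately on a
Hilbert space $H$. By \eqref{dense}, $|x|$ is injective on $H$. The set
\[
\Sigma=\{\zeta\in\C:\re\zeta\ge\mu|\zeta|\}
\]
is a closed convex cone. For $\xi\in H$ it contains
$\langle w_s\xi,\xi\rangle$ for all $s\in\Omega$, by \eqref{real}, so it
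contains $\langle x\xi,\xi\rangle$.

Let $\zeta$ be in the spectrum of $z$, let $\eta>0$, and let $P$ be the
spectral projection of $z$ for the disc of radius $\eta$ about $\zeta$.
The positive operator $Q=P|x|P$ is nonzero, and
\[
\|PxP-\zeta Q\|=\|(z-\zeta)PQ\|\le\eta\|Q\|.
\]
Choose a unit vector $\xi\in PH$ with
$r:=\langle Q\xi,\xi\rangle\ge\|Q\|/2$. Then
$|r\inv\langle x\xi,\xi\rangle-\zeta|\le2\eta$. As $\eta$ is arbitrary,
$\zeta\in\Sigma$. Thus $\re z\ge\mu$, that is, $\|z-1\|\le c$.

\subsection*{Step 5}
It remains to prove the two supplements. Note that
\[
\|z^*u_sz-v_s\|=\|\gamma_s(z)-z\|.
\]
If $c<\sqrt2$, then $\re x\ge\mu>0$, so $x$ is invertible, and
$\gamma_s(z)=\gamma_s(x)|\gamma_s(x)|\inv$ is norm continuous in $s$.
If $G$ is compact and $N=G$, take $f$ constant. Then $\gamma_s(x)=x$ and
$\beta_s(|x|)=|x|$. So $\gamma_s(z)|x|=z|x|$, and therefore
$\gamma_s(z)=z$.
\end{proof}

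\section{Actions and tangent arrows}
\label{duality}

Here we turn the results of Section~\ref{pairs} into statements about the
crossed-product functor. Let $(C,\delta,u)$ and $(D,\varepsilon,v)$ be
triples and $\sigma:(C,\delta)\to(D,\varepsilon)$ an arrow. Then
$\sigma\circ u$ is an equivariant homomorphism for $\varepsilon$. We call
$\sigma$ a \emph{tangent arrow} if $\sigma\circ u$ is tangent to $v$.

\begin{thm}\label{equivalence}
Triples and tangent arrows form a category $\TT(G)$, and
\begin{align*}
(A,\alpha)&\mapsto(A\times_\alpha G,\what\alpha,i_G)\\
(\phi,w)&\mapsto\phi\times_wG
\end{align*}
defines an equivalence $\AA_c(G)\sim\TT(G)$. For $\sigma=\phi\times_wG$, the
cocycle $w$ is norm continuous if and only if
$\|\sigma(i_G(s))-i_G(s)\|\to0$ as $s\to e$, and $w=1$ if and only if
$\sigma\circ i_G=i_G$.
\end{thm}

By the last clause, the restriction to $\AA(G)$ is the equivalence of
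\cite[Theorems~4.1 and 5.1]{KQ}.

\begin{proof}
Let $(C,\delta,u)$ and $(D,\varepsilon,v)$ be the triples of actions
$(A,\alpha)$ and $(B,\beta)$. Every $\phi\times_wG$ is tangent, by
\eqref{generators} and Proposition~\ref{tangent}.

Conversely, let $\sigma$ be a tangent arrow between these triples, and put
$u'=\sigma\circ u$. By Proposition~\ref{tangent}, $D^{u'}=B$ and
$w_s=u'_sv_s^*$ is a $\beta$-cocycle. The elements of $\sigma(A)$ satisfy
(L1) and (L3) for $u'$. So by Lemma~\ref{multiplier}(ii), $\sigma$ restricts
to a homomorphism $\phi:A\to M(B)$, and
\[
\phi\circ\alpha_s=\ad u'_s\circ\phi=\ad w_s\circ\beta_s\circ\phi.
\]
The closed right ideal $J=[\phi(A)B]$ of $B=D^{u'}$ is $\ad u'$-invariant,
and
\[
[JD]=[\sigma(A)D]=[\sigma(AC)D]=D.
\]
By Lemma~\ref{states}(ii), $J=B$, that is, $\phi$ is nondegenerate. Thus
$(\phi,w)$ is a cocycle morphism, and $\sigma=\phi\times_wG$ by
\eqref{generators}.

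So $(\phi,w)\mapsto\phi\times_wG$ is a bijection onto the tangent arrows,
and in particular tangent arrows between crossed products are closed under
composition. By Theorem~\ref{landstad}, every triple is isomorphic in the
comma category to the triple of an action, and composing with such
isomorphisms does not affect tangency. Hence $\TT(G)$ is a category, and the
functor is full, faithful, and essentially surjective. The last assertions
follow from
\[
\|\sigma(u_s)-v_s\|=\|w_s-1\|=\|w_{ts}-w_t\|.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\sigma:(A\times_\alpha G,\what\alpha)\to(B\times_\beta G,\what\beta)$
be an arrow of coactions, let $0\le c\le\sqrt2$, and suppose that
\begin{equation}\label{near}
\|\sigma(i_G(s))-i_G(s)\|\le c
\end{equation}
for all $s$ in some neighborhood of $e$. Then there are a cocycle morphism
$(\phi,w):(A,\alpha)\to(B,\beta)$ and a fixed unitary
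$z\in M(B\times_\beta G)$ such that
\[
\sigma=\ad z\circ(\phi\times_wG)\quad\text{and}\quad\|z-1\|\le c.
\]
Moreover:
\begin{enumerate}
\item if $\sigma$ is an isomorphism, then so is $\phi$;
\item if $c<\sqrt2$, then $w$ can be taken to be norm continuous;
\item if $G$ is compact and \eqref{near} holds on all of $G$, then we can
take $w=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{close} to the pair $\sigma\circ i_G$, $i_G$ to obtain
$z$. Since $z$ is fixed, $\sigma'=\ad z^*\circ\sigma$ is an arrow of
coactions, and it is tangent. By Theorem~\ref{equivalence} it has the form
$\phi\times_wG$, and the supplements to the two theorems give (ii) and
(iii). If $\sigma$ is an isomorphism, then $\sigma'$ maps $A$ isomorphically
onto the Landstad algebra of $\sigma'\circ i_G$. This algebra is $B$, by
Proposition~\ref{tangent}, and (i) follows.
\end{proof}

\begin{cor}\label{outer}
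Two actions are outer conjugate if and only if their dual coactions are
isomorphic via a tangent arrow. If the algebras are unital, this happens if
and only if the dual coactions are isomorphic via some $\sigma$ with
$\|\sigma(i_G(s))-i_G(s)\|\le\sqrt2$ for all $s$ near $e$.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{equivalence} and the argument
for (i) above. For the second, use Theorem~\ref{main} in one direction, and
in the other the fact that cocycles in a unital algebra are norm continuous.
\end{proof}

\section{Sharpness and Pedersen rigidity}
\label{sharpness}

Here we show that the constant in Theorem~\ref{main} is optimal for each
individual nondiscrete group.

\begin{thm}\label{sharp}
Let $G$ be nondiscrete and $c>\sqrt2$. There are actions of $G$ on
nonisomorphic $C^*$-algebras $A_1$ and $A_2$, and an isomorphism $\sigma$ of
their dual coactions, such that
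\[
\|\sigma(i_G(s))-i_G(s)\|\le c\qquad\text{for all }s\in G.
\]
\end{thm}

We need the following elementary fact.

\begin{lem}\label{path}
A von Neumann algebra $\NN$ with no nonzero finite-dimensional direct
summand contains an increasing, strongly continuous family of projections
$(P_r)_{0\le r\le1}$ with $P_0=0$ and $P_1=1$.
\end{lem}

\begin{proof}
The conclusion passes to direct sums, and $\NN$ is the direct sum of a
diffuse algebra and infinite type~I factors. Each summand contains a unital
diffuse abelian von Neumann subalgebra: a maximal abelian subalgebra in the
first case, and a copy of $L^\infty[0,1]$ in the second. Such an algebra is
a direct sum of $L^\infty$-algebras of nonatomic probability spaces, and
each of these spaces has an increasing family of subsets of measures
$r\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose an even $n\ge4$ with $2+16/n\le c^2$, and put $k=2^{n/2-1}$. Clifford
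multiplication between the two half-spin spaces gives a real-linear map
$\kappa:\R^n\to M_k$ with
\[
\kappa(y)^*\kappa(y)=|y|^21.
\]
Its restriction $S^{n-1}\to U(k)$ represents a generator of the stable group
$\pi_{n-1}(U)\cong\mathbb Z$ \cite{ABS}, and so is not null-homotopic.

\subsection*{Step 1}
We first construct the algebras. Let $Z$ be the closed unit ball of $\R^n$,
and put
\begin{align*}
D_1&=\{d\in C(Z,M_k):d\text{ is constant on }S^{n-1}\},\\
D_2&=\{d\in C(Z,M_k):\kappa^*d\kappa\text{ is constant on }S^{n-1}\}.
\end{align*}
Both are unital, and $D_1$ contains a unital copy of $M_k$.

Suppose that $D_2$ did too. Evaluation would give a continuous map
$Z\to\aut M_k=PU(k)$ which on $S^{n-1}$ has the form
$y\mapsto\ad\kappa(y)\circ\iota$, for a fixed $\iota\in\aut M_k$. So
$\ad\kappa$ would be null-homotopic in $PU(k)$. This is impossible, since
$\pi_{n-1}(\T)=0$ makes $\pi_{n-1}(U(k))\to\pi_{n-1}(PU(k))$ injective.

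It follows that
\begin{equation}\label{noniso}
E\otimes D_1\not\cong E\otimes D_2
\quad\text{for every $C^*$-algebra $E$ with a character.}
\end{equation}
Indeed, $M(E\otimes D_1)$ contains a unital copy of $M_k$, whereas
$M(E\otimes D_2)$ has a unital homomorphism to $D_2$.

\subsection*{Step 2}
We construct local retractions of $Z$ onto the sphere which are mutually
close. Let $a_0,\dots,a_n\in S^{n-1}$ be the vertices of a regular simplex,
so that $\sum a_i=0$ and $\langle a_i,a_j\rangle=-1/n$ for $i\ne j$. The
relatively open sets
\[
O_i=\{y\in Z:\langle y,a_i\rangle>-1/(2n)\}
\]
cover $Z$. Put $p_i(y)=y+(1-|y|)a_i$. For $y\in O_i\cap O_j$, expanding the
inner products gives
\[
|p_i(y)|^2\ge|y|^2+(1-|y|)^2-\frac1n\ge\frac14
\quad\text{and}\quad
\langle p_i(y),p_j(y)\rangle\ge-\frac2n.
\]
So $R_i=p_i/|p_i|:O_i\to S^{n-1}$ is continuous, $R_i(y)=y$ when $|y|=1$,
and $\langle R_i,R_j\rangle\ge-8/n$ on $O_i\cap O_j$. Consequently, for
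$y\in O_i\cap O_j$,
\begin{equation}\label{transition}
\|\kappa(R_i(y))\kappa(R_j(y))^*-1\|=|R_i(y)-R_j(y)|
\le\sqrt{2+16/n}\le c.
\end{equation}

\subsection*{Step 3}
We patch the retractions together using projections. Let $\NN$ be a von
Neumann algebra on $L^2(G)$ with a family $(P_r)$ as in Lemma~\ref{path}.
Let $(h_i)$ be a partition of unity on $Z$ with the support of $h_i$
contained in $O_i$. Put $\tau_{-1}=0$, $\tau_i=h_0+\dots+h_i$, and
\[
Q_i(y)=P_{\tau_i(y)}-P_{\tau_{i-1}(y)}.
\]
These are orthogonal projections with sum $1$, strongly continuous in $y$,
and $Q_i$ vanishes off the support of $h_i$. Hence
\[
U(y)=\sum_{i:\,y\in O_i}Q_i(y)\otimes\kappa(R_i(y))\in\NN\otimes M_k
\]
is a strongly continuous family of unitaries, and $U(y)=1\otimes\kappa(y)$
when $|y|=1$.

Pointwise conjugation by $U$ is an automorphism of $C(Z,\KK\otimes M_k)$.
The subalgebra $\KK\otimes D_1$ consists of the functions $d$ which are
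constant on $S^{n-1}$, and $\KK\otimes D_2$ of those for which
$(1\otimes\kappa)^*d(1\otimes\kappa)$ is constant there. So we obtain an
isomorphism
\[
\sigma=\ad U:\KK\otimes D_1\to\KK\otimes D_2.
\]

\subsection*{Step 4}
Finally we bring in the actions. As $G$ is nondiscrete, Haar measure has no
atoms, and we may take $\NN=L^\infty(G)$. Let $G$ act on
$A_j=C_0(G)\otimes D_j$ by left translation in the first factor. By
\eqref{noniso}, $A_1\not\cong A_2$.

By the Stone--von Neumann theorem, the full and reduced crossed products
both equal $\KK\otimes D_j$, with $C_0(G)$ acting by multiplication and
$i_G(s)=\lambda_s\otimes1$. Let $W\in M(\KK\otimes D_j\otimes C^*(G))$ be
the image of the unitary $(t\mapsto t)\in M(C_0(G)\otimes C^*(G))$. It
commutes with $A_j\otimes1$, and
\[
W(i_G(s)\otimes1)W^*=i_G(s)\otimes s.
\]
So the dual coaction is $d\mapsto W(d\otimes1)W^*$. Since $\sigma$ is the
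identity on $C_0(G)\otimes1$, we have $(\sigma\otimes\id)(W)=W$, and
$\sigma$ is equivariant.

The value of $\sigma(i_G(s))i_G(s)^*$ at $y\in Z$ is
\[
\sum_{i,j:\,y\in O_i\cap O_j}
Q_i(y)\,\lambda_sQ_j(y)\lambda_s^*\otimes\kappa(R_i(y))\kappa(R_j(y))^*.
\]
Because $\lambda_s$ normalizes the abelian algebra $L^\infty(G)$, the first
tensor factors are orthogonal projections with sum $1$. By
\eqref{transition}, the displayed operator is within $c$ of $1$ for every
$y$, as required.
\end{proof}

As in \cite{KOQT}, an action or coaction is \emph{Pedersen rigid} if it is
outer conjugate to every other one whose dual is isomorphic to its own. Of
outer conjugacy of coactions we need only know that it entails isomorphism
of the underlying algebras.

\begin{cor}\label{rigid}
Let $G$ be a locally compact group.
\begin{enumerate}
\item All actions of $G$ are Pedersen rigid if and only if $G$ is discrete.
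\item All coactions of $G$ are Pedersen rigid if and only if $G$ is compact.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $G$ is discrete, every arrow is tangent, and Corollary~\ref{outer}
recovers the known result \cite{KOQ2}. Otherwise apply Theorem~\ref{sharp}.

(ii) For compact $G$ this is \cite[Theorem~4.1]{KOQT}. Let $G$ be
noncompact. Then $\lambda$ has no nonzero finite-dimensional
subrepresentation, since the determinant of one would have modulus $1$ and
vanish at infinity. So Steps 1--3 above apply with $n=4$, $c=\sqrt6$, and
$\NN=\lambda(G)''$. The comultiplication on the first factor gives coactions
on $C^*(G)\otimes D_j$, whose dual actions are
$(\KK\otimes D_j,\ad\rho\otimes\id)$. Every $U(y)$ commutes with
$\rho_s\otimes1$, so $\sigma$ is an isomorphism of these dual actions. But
$C^*(G)\otimes D_1\not\cong C^*(G)\otimes D_2$ by \eqref{noniso}.
\end{proof}

\begin{rem}
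The counterexamples to rigidity are quite small. For $G=\T$ and $n=4$, both
$A_1$ and $A_2$ are section algebras of $M_2$-bundles over $\T\times S^4$.
\end{rem}

\section{Pedersen's condition}
\label{pedersen}

According to \cite[Theorem~3.1]{KOQ}, two actions on $A$ are exterior
equivalent if and only if there is an isomorphism $\sigma$ of their dual
coactions with $\sigma\circ i_A=i_A$. Here we show that the ``if'' direction
fails. Thus tangency in Theorem~\ref{equivalence} cannot be weakened to
equality of Landstad algebras. The same example shows that the unitary $z$
in Theorem~\ref{main} is needed for every $c>0$.

\begin{prop}\label{exterior}
Let $G$ be nondiscrete and $c>0$. There are actions $\alpha$ and $\beta$ on
one $C^*$-algebra $A$ which are not exterior equivalent, and an isomorphism
$\sigma$ of their dual coactions such that
\[
\sigma\circ i_A=i_A\quad\text{and}\quad
\|\sigma(i_G(s))-i_G(s)\|\le c\quad\text{for all }s\in G.
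\]
\end{prop}

\begin{proof}
Choose open neighborhoods $N_j$ of $e$ whose measures tend to $0$, and
continuous $h_j:G\to[0,1]$ with $h_j(e)=0$ and $h_j=1$ off $N_j$. Then
$h=\sum_{j\ge1}2^{-j}h_j$ is continuous, $h(e)=0$, and $h>0$ almost
everywhere.

Let $H=L^2[0,1]$ and $D=\KK(H)+\C1$. Let $p_r$ be the projection onto the
span of the indicator function of $[0,r]$, so that $p_0=0$. The path $p_r$
is strongly continuous on $[0,1]$ and norm continuous on $(0,1]$. Fix
$\zeta\in\T$ with $0<|\zeta-1|\le c/2$, and define unitaries
\[
F(t)=1+(\zeta-1)p_{h(t)}\in D.
\]
As $F$ is strongly continuous, $\theta(a)(t)=F(t)a(t)F(t)^*$ defines an
automorphism of $A=C_0(G,D)$. Let $\alpha$ be left translation, and put
$\beta_s=\theta\circ\alpha_s\circ\theta\inv$.

Represent $C=A\times_\alpha G=\KK\otimes D$ on $L^2(G,H)$, and regard $F$ as
a multiplication operator. Define $F_j$ like $F$, with $\max(h,1/j)$ in
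place of $h$. Then $F_j\in C_b(G,D)=M(A)$, and $F_j=F$ off the set
$\{h<1/j\}$. The indicator functions $\chi_j$ of these sets tend strongly to
$0$ on $L^2(G)$. So for $T\in\KK$ and $d\in D$,
\[
\|(F-F_j)(T\otimes d)\|\le2\|\chi_jT\|\,\|d\|\to0,
\]
and similarly on the other side. Thus $F\in M(C)$, and $F$ is fixed because
it is the strict limit of the fixed unitaries $F_j$. Hence
\[
\sigma=\ad F\circ(\theta\inv\times G):A\times_\beta G\to A\times_\alpha G
\]
is an equivariant isomorphism. It satisfies $\sigma\circ i_A=i_A$ and
\[
\|\sigma(i_G(s))-i_G(s)\|\le2\|F-1\|\le c.
\]

Suppose that $\beta=\ad w\circ\alpha$ for an $\alpha$-cocycle $w$. On
bounded subsets of $C_b(G,D)$, strict convergence is locally uniform norm
convergence, so $\|w_s(s)-1\|\to0$ as $s\to e$. Evaluating $\beta_s(a)$ at
the point $s$, and using $F(e)=1$, gives $\ad F(s)=\ad w_s(s)$ on $D$. Hence
$\|\ad F(s)-\id\|\to0$. But if $h(s)>0$, then $\ad F(s)$ multiplies by
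$\zeta$ every operator in $p_{h(s)}D(1-p_{h(s)})$, so
$\|\ad F(s)-\id\|\ge|\zeta-1|$. Such $s$ are dense in $G$, and we have a
contradiction.
\end{proof}

\begin{rem}
The step that fails in the proof of \cite[Theorem~3.1]{KOQ} is the claim
that $\sigma(i_G(s))i_G(s)^*$ is a multiplier of $A$. In our example this
unitary is multiplication by $t\mapsto F(t)F(s\inv t)^*$, which is not norm
continuous at $e$ when $h(s\inv)>0$.
\end{rem}

The two actions just constructed are still conjugate, via $\theta$. Our last
example shows that the condition $\sigma\circ i_A=i_A$ does not even force
outer conjugacy.

\begin{prop}
There are actions $\alpha$ and $\beta$ of $SO(3)$ on
$A=C(\R P^7,M_2)$ which are not outer conjugate, although their dual
coactions are isomorphic via some $\sigma$ with $\sigma\circ i_A=i_A$.
\end{prop}

\begin{proof}
Let $SU(2)$, the group of unit quaternions, act on $S^7\subset\mathbb H^2$
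by left multiplication, with orbit space $S^4$. Then $G=SU(2)/\{\pm1\}$ acts
freely on $\R P^7$ with the same orbit space. Regard $A$ as the algebra of
even functions $S^7\to M_2$, and put
\[
\alpha_q(a)(y)=a(q\inv y)\quad\text{and}\quad
\beta_q(a)(y)=q\,a(q\inv y)\,q^*.
\]

Let $E_+$ and $E_-$ be the Hilbert $C(S^4)$-modules obtained by completing
the even and the odd continuous functions $S^7\to\C^2$, with inner product
given by integration over orbits. The algebra $A$ acts on both by
multiplication. The formulas $(q\xi)(y)=\xi(q\inv y)$ on $E_+$ and
$(q\xi)(y)=q\,\xi(q\inv y)$ on $E_-$ give covariant representations of
$\alpha$ and $\beta$, respectively.

Over a closed set $Y\subset S^4$ on which $S^7$ is trivialized as
$SU(2)\times Y$, the first of these is the standard representation of
translation on $C(G)\otimes C(Y,M_2)$. Multiplication by the odd function
$(q,y)\mapsto q\in M_2$ carries it to the second, and commutes with the
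center of $A$. By the Stone--von Neumann theorem and a partition of unity,
the integrated forms are therefore isomorphisms
\[
A\times_\alpha G\cong\KK(E_+)\quad\text{and}\quad
A\times_\beta G\cong\KK(E_-).
\]
Also, as in Step~4 of Theorem~\ref{sharp}, over $Y$ both dual coactions are
implemented by the same central copy of $C(G)$.

The function $p(y_1,y_2)=\re y_1+i\re y_2$ on $S^7$ is odd, and its zero set
meets each orbit in a null set. By Dini's theorem, the orbit integrals of
$(1+j|p|)^{-2}$ tend uniformly to $0$ as $j\to\infty$. Hence multiplication
by $p/(|p|+1/j)$ converges pointwise on $E_+$ to an isometry $F:E_+\to E_-$.
The same construction with $\overline p$ gives its inverse. As $F$ commutes
with $A$, the isomorphism $\sigma=\ad F$ satisfies $\sigma\circ i_A=i_A$.
By the preceding paragraph it is equivariant over each $Y$, and so it is
equivariant.

Suppose that $\beta$ is conjugate to $\ad w\circ\alpha$ for an
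$\alpha$-cocycle $w$. The cocycle makes $\R P^7\times\C^2$ a $G$-vector
bundle. Its quotient is a bundle $V'$ over $S^4$ with trivial pull-back to
$\R P^7$, and the fixed-point algebra of $\ad w\circ\alpha$ is the section
algebra of $\End V'$. The fixed-point algebra of $\beta$ is the section
algebra of $\End V$, where $V=S^7\times_{SU(2)}\C^2$. So $\End V$ and
$\End V'$ are isomorphic over a homeomorphism of $S^4$. Since
$c_2(\End V)=4c_2(V)$ for rank-two bundles on $S^4$, we get
$c_2(V)=\pm c_2(V')$. Thus $c_2(V)$ pulls back to $0$ on $\R P^7$.

But the pull-back of $V$ is $S^7\times_{\{\pm1\}}\C^2$, which as a real
bundle is the sum of four copies of the tautological line bundle. Its fourth
Stiefel--Whitney class, the reduction of $c_2$ modulo $2$, is therefore the
nonzero element of $H^4(\R P^7;\mathbb Z/2)$. This contradiction completes
the proof.
\end{proof}

\begin{thebibliography}{99}

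\bibitem{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology
\textbf{3} (1964), suppl.~1, 3--38.

\bibitem{BHR}
O.~Bratteli, R.~H. Herman, and D.~W. Robinson, \emph{Perturbations of flows
on Banach spaces and operator algebras}, Comm. Math. Phys. \textbf{59}
(1978), 167--196.

\bibitem{BE}
A.~Buss and S.~Echterhoff, \emph{Universal and exotic generalized
fixed-point algebras for weakly proper actions and duality}, Indiana Univ.
Math. J. \textbf{63} (2014), 1659--1701.

\bibitem{BM}
A.~Buss and R.~Meyer, \emph{Continuous spectral decompositions of Abelian
group actions on $C^*$-algebras}, J. Funct. Anal. \textbf{253} (2007),
482--514.

\bibitem{Con}
A.~Connes, \emph{Une classification des facteurs de type III}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{DS}
L.~E. Dubins and G.~Schwarz, \emph{Equidiscontinuity of Borsuk--Ulam
functions}, Pacific J. Math. \textbf{95} (1981), 51--59.

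\bibitem{EKQR}
S.~Echterhoff, S.~Kaliszewski, J.~Quigg, and I.~Raeburn, \emph{A categorical
approach to imprimitivity theorems for $C^*$-dynamical systems}, Mem. Amer.
Math. Soc. \textbf{180} (2006), no.~850.

\bibitem{KOQ}
S.~Kaliszewski, T.~Omland, and J.~Quigg, \emph{Three versions of categorical
crossed-product duality}, New York J. Math. \textbf{22} (2016), 293--339.

\bibitem{KOQ1}
S.~Kaliszewski, T.~Omland, and J.~Quigg, \emph{Rigidity theory for
$C^*$-dynamical systems and the ``Pedersen rigidity problem''}, Internat. J.
Math. \textbf{29} (2018), arXiv:1612.04088.

\bibitem{KOQ2}
S.~Kaliszewski, T.~Omland, and J.~Quigg, \emph{Rigidity theory for
$C^*$-dynamical systems and the ``Pedersen rigidity problem'', II},
Internat. J. Math. \textbf{30} (2019), arXiv:1812.09939.

\bibitem{KOQT}
S.~Kaliszewski, T.~Omland, J.~Quigg, and J.~Turk, \emph{Strong Pedersen
rigidity for coactions of compact groups}, arXiv:2212.10379.

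\bibitem{KQ07}
S.~Kaliszewski and J.~Quigg, \emph{Landstad's characterization for full
crossed products}, New York J. Math. \textbf{13} (2007), 1--10.

\bibitem{KQ}
S.~Kaliszewski and J.~Quigg, \emph{Categorical Landstad duality for
actions}, Indiana Univ. Math. J. \textbf{58} (2009), 415--441.

\bibitem{KQR}
S.~Kaliszewski, J.~Quigg, and I.~Raeburn, \emph{Proper actions, fixed-point
algebras and naturality in nonabelian duality}, J. Funct. Anal. \textbf{254}
(2008), 2949--2968.

\bibitem{Lan}
M.~B. Landstad, \emph{Duality theory for covariant systems}, Trans. Amer.
Math. Soc. \textbf{248} (1979), 223--267.

\bibitem{Mey}
R.~Meyer, \emph{Generalized fixed point algebras and square-integrable group
actions}, J. Funct. Anal. \textbf{186} (2001), 167--195.

\bibitem{Ped}
G.~K. Pedersen, \emph{Dynamical systems and crossed products}, Operator
algebras and applications, Part~1, Proc. Sympos. Pure Math., vol.~38, Amer.
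Math. Soc., 1982, pp.~271--283.

\bibitem{RR}
I.~Raeburn and J.~Rosenberg, \emph{Crossed products of continuous-trace
$C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc. \textbf{305}
(1988), 1--45.

\bibitem{RW}
S.~Roy and S.~L. Woronowicz, \emph{Landstad--Vaes theory for locally compact
quantum groups}, arXiv:1606.03728.

\bibitem{Sza}
G.~Szab\'o, \emph{On a categorical framework for classifying $C^*$-dynamics
up to cocycle conjugacy}, J. Funct. Anal. \textbf{280} (2021), 108927.

\bibitem{Vae}
S.~Vaes, \emph{A new approach to induction and imprimitivity results},
J. Funct. Anal. \textbf{229} (2005), 317--374.

\end{thebibliography}

\end{document}
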